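# A direct proof of the stuffed Walsh map bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom, Lionni and Rivasseau showed that edge-colored graphs built from a given bubble are in face-preserving bijection with stuffed Walsh maps. We give a half-page proof, for open and closed graphs at once, by observing that the graph is already drawn on the map. We also determine exactly when the theorem remains true for isomorphism classes of graphs whose bubbles do not carry a chosen pairing.

## 1. Known proofs and what is new

The bijection is the main result of Bonzom, Lionni and Rivasseau [1, Theorem 3]. It extends Walsh's representation of hypermaps as bipartite maps [7]. I know three kinds of proof.

- **The original proof** [1, §II] realizes the bubble as the boundary graph of a map, by a computation with half-edge permutations. It closes open graphs with auxiliary marked edges, glues the pieces together, and then checks that the gluing respects faces.
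- **The permutation proof** of Bonzom and Lionni [3, §3.2] treats closed gluings of octahedra. It follows the faces by labeling both families and comparing tuples of permutations modulo relabeling.
- **The star proof** is the simplest of the three. It contracts the pairs of vertices, replaces each resulting monochromatic directed cycle by a star, and follows the bicolored cycles through these operations. Versions appear in Bonzom's review [2, Theorem 7.1] and Lionni's thesis [4, §2.3]; see also [5, §2.1]. It produces a variant of the maps of [1], with additional vertices at the centers of the stars.

**What is new.** The first contribution is the proof in Section 3. Instead of transforming the graph and following its faces, we start from the map and mark two points at the foot of each black–blue edge. These points are the vertices of the graph, and the boundary arcs between them are its edges. A face of the graph and the corresponding face of the map are then the same curve.

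The only fact used is that a graph of maximum degree two consists of paths and cycles. There is no intermediate graph, star subdivision, half-edge computation or relabeling group, and no reduction of open graphs to closed ones. The proof gives the original maps of [1] directly. The star variant follows from the same argument (Section 4).

The bijection itself is that of [1], where the two sides of an edge are already associated with the two vertices of a pair. Marking points on the rims of vertices is the classical flag description of a map; see [8, §1].

The second contribution is a correction to the statement. The construction in [1] equips every bubble with a pairing, and we keep this pairing as part of the graph. So does Bonzom's later formulation with labeled bubbles [6, Theorem 9.1]. For isomorphism classes of graphs *without* pairings, Section 5 shows that the theorem is true if the pairing is invariant under the automorphisms of the bubble, and false otherwise. I have not found this criterion in the literature. It is not needed for the main proof.

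## 2. Definitions and statement

### Graphs

Fix $D\ge2$. A *bubble* $B$ is a finite connected bipartite graph, with white and black vertices, in which each vertex meets exactly one edge of each color $1,\dots,D$. A *pairing* $\Omega$ partitions its vertices into pairs $x=\{x^\circ,x^\bullet\}$, each with one white and one black vertex. The two need not be adjacent. We write the edge of color $i$ at $x^\circ$ as
$$x^\circ\,(\tau_i x)^\bullet ,$$
so that $\tau_i$ is a permutation of the pairs.

An element of $\mathbb G_p(B,\Omega)$ is a connected graph obtained from one or more copies of $(B,\Omega)$ by adding edges of color $0$. These edges match black vertices to white vertices, leaving $p$ vertices of each kind *free*.

The edges of colors $0$ and $i$ form cycles and paths. These are the *faces* and the *broken faces* of color $i$.

### Maps

A *map* is a graph with a cyclic order of the edges at each vertex, which we draw clockwise. As usual, we thicken vertices to discs and edges to untwisted bands. The boundary of the resulting surface is traced by the usual rule:

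> Go clockwise along the rim of a vertex until you reach an edge. Follow that edge, and continue clockwise around the vertex at its other end.

A *corner* is an arc of a rim between two consecutive edges.

The map $M=M(B,\Omega)$ has a *blue* vertex for each pair $x$, and an edge of color $i$ from $x$ to $\tau_i x$ whenever $\tau_i x\ne x$. Each blue vertex $x$ also has a dangling edge, the *leg* $x$. This leg carries the colors of the other edges at $x$, that is, the colors $i$ with $\tau_i x\neq x$. The clockwise order at a blue vertex is
$$(\text{leg},\ \text{outgoing edges},\ \text{incoming edges}).$$
The relative order of different colors is disregarded in [1]. To have a definite map, we list each of the two groups by increasing color. The map $M$ is connected because $B$ is.

A *stuffed Walsh map* $W\in\mathbb W_p(M)$ is a connected map obtained from one or more copies of $M$ by attaching the free ends of all legs to new vertices. These are the black vertices of [1]; we call them *black discs*. Exactly $p$ black discs have one of their corners marked by a *cilium*, and there are no other cilia.

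Let $W^{(i)}$ be $W$ with the edges that do not carry color $i$ deleted. Its boundary circles without cilia are the *faces* of color $i$ of $W$. The cilia cut its other boundary circles into the *broken faces* of color $i$.

Isomorphisms preserve vertex and edge colors. They also preserve pairs in the case of graphs, and cyclic orders and cilia in the case of maps.

**Theorem 1** (Bonzom–Lionni–Rivasseau). *For every bubble $B$, pairing $\Omega$ and integer $p\ge0$, there is a bijection between $\mathbb G_p(B,\Omega)$ and $\mathbb W_p(M(B,\Omega))$ under which:*

1. *bubbles correspond to copies of $M(B,\Omega)$;*
2. *edges of color $0$ correspond to unciliated corners of black discs;*
3. *faces of color $i$ correspond to faces of color $i$ that touch a black disc, and broken faces of color $i$ correspond to broken faces of color $i$.*

*This holds both for objects built on fixed, labeled copies and for isomorphism classes.*

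## 3. Proof

Fix the copies of $(B,\Omega)$ and the corresponding copies of $M$, so that pairs and legs have the same names.

Given $W$, call the arc along which leg $x$ is attached to its black disc the *foot* of $x$. Mark its two ends $x^\circ$ and $x^\bullet$, in clockwise order. The rim of each black disc then reads
$$
\cdots\ y^\bullet\xrightarrow{\ \text{corner}\ }x^\circ\xrightarrow{\ \text{foot}\ }x^\bullet\xrightarrow{\ \text{corner}\ }z^\circ\ \cdots \tag{1}
$$
Identify the marked points with the vertices of the bubbles, and **take the unciliated corners as the edges of color $0$**. This defines a graph $\Gamma(W)$ for which statements 1 and 2 hold.

**Bijectivity.** Take any graph $G$ built on the given bubbles. Direct its $0$-edges from black to white, and regard each pair as an arc $x^\circ\to x^\bullet$. Every vertex lies on exactly one pair and at most one $0$-edge. Hence the pairs and $0$-edges form disjoint alternating directed cycles and paths, each path running from a free white vertex to a free black vertex.

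By (1), such a cycle is precisely the rim of an unciliated black disc. Such a path is precisely the rim of a ciliated black disc with its ciliated corner removed. So exactly one way of attaching the legs gives $\Gamma(W)=G$, and it has one cilium for each free white vertex.

The copies of $B$ and of $M$ are connected, and in both objects they are linked to one another exactly along these cycles and paths. Thus $G$ is connected if and only if $W$ is.

**Faces.** Follow the boundary of $W^{(i)}$ from $x^\circ$ to the next marked point. If $\tau_i x=x$, then leg $x$ has been deleted, and we follow its foot to $x^\bullet=(\tau_i x)^\bullet$. Otherwise the blue vertices $x$ and $\tau_i x$ both have degree three in $W^{(i)}$, with clockwise order (leg, outgoing, incoming), and we follow
$$
x^\circ\xrightarrow{\ \text{leg }x\ }\text{blue }x\xrightarrow{\ \text{edge of color }i\ }\text{blue }\tau_i x\xrightarrow{\ \text{leg }\tau_i x\ }(\tau_i x)^\bullet .
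$$
In both cases,
$$
\text{the boundary arc leaving }x^\circ\text{ ends at }(\tau_i x)^\bullet . \tag{2}
$$
So these arcs are the edges of color $i$ of $\Gamma(W)$. The arcs leaving the points $y^\bullet$ are the corners in (1).

A boundary circle touches a black disc exactly when it contains a marked point. These circles, with the ciliated corners removed, therefore *are* the subgraph of $\Gamma(W)$ with colors $0$ and $i$. This is statement 3.

**Isomorphisms.** Both $W$ and $\Gamma(W)$ are built, without choices, from the permutations $\tau_i$ and the list of $0$-edges. Each of them also determines these data; for $W$, use (1) and (2). An isomorphism on either side is therefore the same thing as a renaming of the pairs that preserves these data. So $\Gamma$ is also a bijection on isomorphism classes, and it preserves automorphism groups. ∎

## 4. Variants covered by the same proof

The proof never used that the bubbles are isomorphic to one another. It therefore applies to any family of paired bubbles.

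For labeled copies, it used only two properties of $M$: connectedness and (2). Both hold for the two *reduced maps* of [1, §II D].

- **Stars.** Replace each monochromatic cycle of $M$ by a new vertex, joined in that color to $x,\tau_i x,\tau_i^2x,\dots$ in clockwise order. The arc leaving $x^\circ$ follows leg $x$, two consecutive spokes, and leg $\tau_i x$. Up to orientation convention, this is the version in [2].
- **Paths.** Delete one edge, say from $x$ to $\tau_i x$, of each monochromatic cycle. The arc leaving $x^\circ$ now reaches leg $\tau_i x$ by running back along the side of the path that has no legs. The other arcs are unchanged.

## 5. When can the pairing be forgotten?

Let $\mathbb G_p(B)$ be the set of isomorphism classes of the same graphs without their pairings. In [1], the pairing is transported to each bubble along an isomorphism from $B$. The result may depend on the isomorphism chosen.

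Let $n$ be the number of pairs of $\Omega$, and let $m$ be the number of distinct images of $\Omega$ under $\operatorname{Aut}B$.

**Proposition 2.** *If $m=1$, Theorem 1 holds with $\mathbb G_p(B)$ in place of $\mathbb G_p(B,\Omega)$. If $m>1$, then for no $p$ is there a bijection, taking bubbles to copies of $M$, between $\mathbb G_p(B)$ and the isomorphism classes of $\mathbb W_p(M)$.*

*Proof.* A graph $G\in\mathbb G_p(B)$ with $b$ bubbles has exactly $m^b$ pairings that make every bubble a copy of $(B,\Omega)$. By Theorem 1, the isomorphism classes of maps lying over $G$ correspond to the orbits of $\operatorname{Aut}G$ on these pairings. If $m=1$, there is exactly one orbit, which proves the first claim.

Suppose $m>1$, so that $n\ge2$. Since $G$ is connected and properly edge-colored, an automorphism is determined by the image of one white vertex. Hence $|\operatorname{Aut}G|\le nb$, and there are at least $m^b/(nb)$ orbits. For large $b$, every graph with $b$ bubbles therefore lies under at least two classes of maps.

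There are finitely many such graphs, and there is at least one when $b\ge p$. Indeed, join $b$ bubbles in a chain by $b-1$ edges of color $0$. This leaves $nb-b+1>p$ free vertices of each kind, and we match all but $p$ of each. So for large $b$ there are strictly more maps with $b$ copies of $M$ than graphs with $b$ bubbles. ∎

Every bubble has a pairing with $m=1$: pair the two ends of each edge of color $1$. Thus **every family $\mathbb G_p(B)$ is in face-preserving bijection with a family of stuffed Walsh maps**.

For an arbitrary pairing, the orbit–stabilizer formula applied to the same action gives
$$
\sum_{W\text{ over }G}\frac1{|\operatorname{Aut}W|}=\frac{m^{b}}{|\operatorname{Aut}G|}.
$$
The generating functions weighted by symmetry factors therefore always agree, after the weight of a bubble is multiplied by $m$.

**Example.** Take $D=3$, index the pairs by $\mathbb Z/3$, and set $\tau_i x=i-x$. This is $K_{3,3}$ with the pairing used in [1, §IV D]. A closed graph with one bubble has $0$-edges $y^\bullet(\mu y)^\circ$, for one of the six permutations $\mu$ of $\mathbb Z/3$.

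The three legs carry different sets of colors, so the six maps are pairwise non-isomorphic. However,
$$x^\circ\mapsto(x+1)^\circ,\qquad y^\bullet\mapsto(y-1)^\bullet$$
is an automorphism of $B$, and it turns $\mu(y)=y+k$ into $\mu(y)=y+k+2$. The three translations therefore give isomorphic graphs once the pairing is forgotten. So there are six maps but at most four unpaired graphs.

## References

Section and theorem numbers refer to the arXiv versions.

[1] V. Bonzom, L. Lionni and V. Rivasseau, *Colored triangulations of arbitrary dimensions are stuffed Walsh maps*, Electron. J. Combin. 24(1) (2017), P1.56. arXiv:1508.03805.

[2] V. Bonzom, *Large N limits in tensor models: towards more universality classes of colored triangulations in dimension d ≥ 2*, SIGMA 12 (2016), 073. arXiv:1603.03570.

[3] V. Bonzom and L. Lionni, *Counting gluings of octahedra*. arXiv:1608.00347.

[4] L. Lionni, *Colored discrete spaces: higher dimensional combinatorial maps and quantum gravity*, PhD thesis, Université Paris-Saclay, 2017. arXiv:1710.03663.

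[5] É. Fusy, L. Lionni and A. Tanasa, *Combinatorial study of graphs arising from the Sachdev–Ye–Kitaev model*. arXiv:1810.02146.

[6] V. Bonzom, *Some structural and enumerative aspects of discrete surfaces and PL-manifolds*. arXiv:2212.12200.

[7] T. R. S. Walsh, *Hypermaps versus bipartite maps*, J. Combin. Theory Ser. B 18 (1975), 155–163.

[8] S. Chmutov and F. Vignes-Tourneret, *Partial duality of hypermaps*. arXiv:1409.0632.
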